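\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\St}{\mathscr S}
\newcommand{\Db}{\mathcal Db}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Lotimes}{\overset{L}{\otimes}}
\newcommand{\RHom}{R\mathcal{H}om}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{\textbf{Constructibility of tempered solutions of holonomic $\D$-modules on o-minimal open sets}}
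\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the solutions of a holonomic $\D$-module which are tempered on an open set $U$ form a constructible complex whenever $U$ is definable in an o-minimal expansion of $\Ran$. For algebraic modules, every o-minimal expansion of the real field is allowed. For relatively compact $U$ the cohomology is therefore finite dimensional, and we show that its dimension is a definable function of parameters. For regular modules, tempered and holomorphic solutions agree. For subanalytic $U$, constructibility was conjectured by M.~Kashiwara and P.~Schapira and proved by G.~Morando. Our structures need not be polynomially bounded, so that the \L ojasiewicz inequality and the Mayer--Vietoris sequence may both fail.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 MSC.} Primary 32C38; Secondary 03C64, 32B20, 32S40.}
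\footnotetext{\textit{Keywords and phrases:} holonomic $\D$-modules, tempered solutions, constructibility, o-minimal structures.}}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By a theorem of M.~Kashiwara (\cite{Ka75}), the holomorphic solutions of a holonomic $\D$-module $\M$ on a complex manifold $X$ form a constructible complex. Their cohomology on an open set $U$ then depends only on the topological position of $U$ with respect to a stratification. This is no longer so for solutions which are \emph{tempered} on $U$, that is, bounded by a negative power of the distance to the boundary. Here the metric shape of $U$ matters, and it interacts with the exponential factors of $\M$.

The subanalytic case is well understood. For regular $\M$, tempered and holomorphic solutions coincide (\cite{Ka84}). Kashiwara and P.~Schapira made tempered holomorphic functions into a complex of sheaves on the subanalytic site (\cite{KS01}), and conjectured that the tempered solutions of any holonomic module are $\R$-constructible (\cite{KS03}). G.~Morando proved in \cite{M1} that their cohomology on relatively compact subanalytic open sets is finite dimensional, and he proved the full conjecture in \cite{M2}. The conjecture also follows from the Riemann--Hilbert correspondence of A.~D'Agnolo and Kashiwara (\cite{DK}, see also \cite{KS16}).

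All these works glue tempered functions by means of the \L ojasiewicz inequality. It fails for sets as simple as the cusp $\{0<x<1,\ |y|<e^{-1/x}\}$, which is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. A.~Shaviv showed in \cite{Sh} that the sheaf theory of tempered distributions extends to polynomially bounded o-minimal structures and breaks down in all the others. We prove that the finiteness and constructibility theorems nevertheless hold. Write $\DR^t_U\M$ for the De Rham complex of $\M$ with coefficients tempered on $U$. It is a complex of sheaves on $X$.

\begin{main}
Let $\M$ be a holonomic $\D_X$-module and $\St$ an o-minimal expansion of the real field. Assume that $\St$ contains $\Ran$, or that $X$ and $\M$ are algebraic. Let $\iota:U\to X$ be the inclusion of a definable open set.
\begin{enumerate}
\item The complex $\DR^t_U\M$ is constructible, with strata definable in $\St$. If $U$ is relatively compact, the spaces $H^k(X;\DR^t_U\M)$ are finite dimensional.
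\item If $(U_b)$ is a definable family of open sets contained in a fixed compact set, then $b\mapsto\dim H^k(X;\DR^t_{U_b}\M)$ is definable. In particular it is bounded.
\item If $\M$ is regular, then $\DR^t_U\M\simeq R\iota_*\iota^{-1}\DR\M$.
\end{enumerate}
\end{main}

For $\St=\Ran$, assertion (i) gives back the main theorems of \cite{M1,M2}. Theorem \ref{thm:main} is more general: the distance to the boundary may be replaced by any non-negative, locally Lipschitz, definable function. We also obtain results for distributions and Whitney functions on real manifolds. The theorem is optimal in two respects (Proposition \ref{prop:sharp}). First, finiteness holds on the bounded open sets of an expansion of the real field if and only if its open sets generate an o-minimal structure. Second, unless $\St$ is polynomially bounded, the spaces in (i) are not the cohomology of a complex of sheaves on the definable site, so the result has to be stated for one open set at a time.

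The first section fixes the notation and collects what we use about definable sets and meromorphic connections. The second contains the proof. We begin with formulas for localization and direct images, valid for arbitrary open sets. We then compute the tempered cohomology of a connection in topological terms, and conclude by induction on the dimension of the support.

Let us indicate the origin of the methods. The formulas of Subsection \ref{ss:direct} are modelled on those of \cite{KS96,KS01}, and the final induction is that of \cite{Ka84} and \cite[\S7.3]{DK}. As in \cite{M1}, we rely on the structure theorem of K.~Kedlaya and T.~Mochizuki. Sheaves of horizontal sections of moderate growth appear in \cite{Sa,Hi}, and their description by sublevel sets in \cite{KS03,DK}. The main step, Theorem \ref{thm:core}, needs a different argument, because one cannot cut $U$ into definable pieces. We first compare tempered forms with cochains on definable chains (chains in the sense of \cite[\S9.2]{KS90}) which satisfy a growth condition on each definable family. This is done by running A.~Weil's proof of the De Rham theorem (\cite{We}) on a Whitney covering. Unlike forms, these cochains glue along arbitrary finite definable coverings, and their cohomology can be computed by triangulation. Semialgebraic chains were used for a related purpose, the cohomology of bounded forms, in \cite{SV}.

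\section{Notations and review}

\subsection{Definable sets and definable sites}\label{ss:def}

Let $\St$ be an o-minimal expansion of the real field. We use freely cell decomposition, uniform finiteness, definable choice, triangulation and the shrinking of finite definable open coverings (\cite{vdD}). A property holds for \emph{generic} $b$ if it holds outside a definable set with empty interior.

\begin{thm}\label{thm:omin}
\begin{enumerate}
\item \textup{(\cite[Ch.~9]{vdD})} Let $f:A\to A'$ be continuous and definable, and let $A_1,\dots,A_s\subset A$ be definable. Then $A'$ has a finite partition into cells over each of which $f$ has a definable trivialization compatible with the $A_i$.
\item \textup{(\cite[Th.~4.5]{Co})} If moreover $A$ is compact and $A'=\R$, then $A$ has a definable triangulation, compatible with the $A_i$, in which $f$ is affine on each simplex.
\item \textup{(\cite{Mi,Sp})} Either $\St$ is polynomially bounded or it defines $\exp$. In both cases $(\St,\exp)$ is o-minimal.
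\end{enumerate}
\end{thm}

We work in one of two settings.
\begin{itemize}
\item[(An)] $\St$ contains $\Ran$. Manifolds, maps, charts and $\D$-modules are complex analytic.
\item[(Alg)] $\St$ is arbitrary. Manifolds, maps and $\D$-modules are analytifications of algebraic ones, and charts are given by \'etale coordinates.
\end{itemize}
A subset of $X\times\R^\nu$ is called \emph{definable} if its intersection with $Q\times\R^\nu$ is definable for every closed box $Q$ in a chart of $X$. This gives a meaning to definable functions and definable families on $X$.

Let $T\subset\R^\nu$ be definable and open, possibly a point. An object of $D^b(\C_{X\times T})$ is \emph{constructible} if each $Q\times T$ has a finite definable partition on whose members the cohomology sheaves are locally constant of finite rank. Constructibility is preserved by cones, direct summands, Verdier duality and direct images by definable open embeddings and proper definable maps. Constructible complexes have finite dimensional cohomology with compact supports on locally closed, relatively compact definable sets. See \cite[Ch.~2 and 4]{Sc}.

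For $U\subset\R^m$ definable and open, $U_{\mathrm{def}}$ is the site of definable open subsets of $U$, with finite coverings. Its cohomology commutes with filtrant inductive limits (see \cite{EP}). If a sheaf $F$ on $U$ is locally constant on the members of a finite definable partition, then
\begin{equation}\label{eq:site}
H^k(U_{\mathrm{def}};F)\simeq H^k(U;F).
\end{equation}
Indeed, every definable open set is a finite union of open stars of a triangulation adapted to $F$, and $F$ is acyclic on such stars (\cite[Prop.~8.1.4]{KS90}).

\subsection{$\D$-modules and functions tempered with respect to a gauge}\label{ss:gauge}

Our reference for $\D$-modules is \cite{Ka03}. We write $D^b_h(\D_X)$ for the category of holonomic complexes, $\mathrm Df^*$ and $\mathrm Df_*$ for inverse and direct images, and $\M^r=\Omega_X\otimes_{\OO_X}\M$.

\begin{df}
A \emph{gauge} on a manifold is a locally Lipschitz function $\delta\geq0$. The sheaves $\CC^\infty_\delta$ and $\Db_\delta$ have as sections on $W$ the smooth functions $f$, resp.\ the distributions $u$, on $W\cap\{\delta>0\}$ which satisfy the following condition for every compact $Q\subset W$ in a chart. For each $\alpha$ there is $N$ such that $\delta^N\partial^\alpha f$ is bounded on $Q\cap\{\delta>0\}$; resp.\ there are $C,N$ such that
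$$|\langle u,\varphi\rangle|\leq C\,p^\delta_N(\varphi),\qquad p^\delta_N(\varphi):=\max_{|\alpha|\leq N}\sup\delta^{-N}|\partial^\alpha\varphi|,$$
for all test functions $\varphi$ with support in $Q\cap\{\delta>0\}$.
\end{df}

These sheaves are modules over the ring of smooth differential operators, hence soft. They do not change if $\delta$ is replaced by a power, or by a locally comparable gauge such as $\min(\delta,1)$.

For $U$ open, let $\delta_U$ be a gauge locally comparable with $\min(1,\operatorname{dist}(\cdot,X\setminus U))$. In $\R^m$ we take this function itself. On a manifold we patch such functions by definable Lipschitz cut-off functions, so that definable families of open sets give definable families of gauges. By Taylor's formula and the Hahn--Banach theorem,
\begin{equation}\label{eq:ext}
\Db_{\delta_U}=\Db/\Gamma_{X\setminus U}\Db .
\end{equation}

Let $X$ be a complex manifold. We denote by $\OO^\delta_X$ the Dolbeault complex with coefficients in $\CC^\infty_\delta$, and we set
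$$\DR^\delta_X\M:=\M^r\Lotimes_{\D_X}\OO^\delta_X,\qquad \DR^t_U\M:=\DR_X^{\delta_U}\M .$$
For holonomic $\M$, the solution complex $\RHom_{\D_X}(\M,\OO^\delta_X)$ is, up to a shift, $\DR^\delta_X$ of the dual of $\M$. So it suffices to study De Rham complexes. By Lemma \ref{lem:laplace} below, one may use $\Db_\delta$ instead of $\CC^\infty_\delta$. Hence, for subanalytic $U$, the complex $\DR^t_U\M$ is the complex $\RHom(\C_U,\DR^t_X\M)$ studied in \cite{M1,M2}.

Let $\delta$ be a gauge on $\R^m$ with compact support and $U=\{\delta>0\}$. Put $\varrho=c\,\delta^\kappa$, where $\kappa\geq1$ is an integer and $c>0$ is so small that $\varrho\leq1$ and $\varrho$ is $\frac1{10}$-Lipschitz. Take a maximal family of points $x_i\in U$ such that the balls $B(x_i,\varrho_i/10)$ are disjoint, where $\varrho_i=\varrho(x_i)$. We call the family of balls $B_i=B(x_i,\varrho_i)$ a \emph{Whitney covering}. It has the usual properties:
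\begin{itemize}
\item the balls $\frac14B_i$ cover $U$, and $\frac45\varrho_i\leq\varrho\leq\frac65\varrho_i$ on $2B_i$;
\item each $B_i$ meets a bounded number of the others, and $\sum_i\varrho_i^m<\infty$;
\item there is a partition of unity $\chi_i\in C_c^\infty(\frac12B_i)$ on $U$ with $|\partial^\alpha\chi_i|\leq C_\alpha\varrho_i^{-|\alpha|}$.
\end{itemize}
In a question on stalks we may replace any gauge $\delta$ by $\min(\delta,\delta_O)$, for a small ball $O$. We may thus assume that $\delta$ has compact support in $\R^m$ and that the given sections satisfy their estimates globally.

\subsection{Asymptotic decomposition of meromorphic connections}

Let $Z\subset X$ be a simple normal crossing divisor. A \emph{meromorphic connection} is a coherent $\OO_X[*Z]$-module with a flat connection. Locally, it becomes free after adding a trivial connection $\OO_X[*Z]^s$ (\cite{Ma}). The next theorem combines the results of Kedlaya (\cite{Ke}) and Mochizuki (\cite{Mo}) with the asymptotic theory of Majima, Sabbah and Mochizuki (\cite{Sa,Mo}). See \cite[\S7.3]{DK} for this form of it.

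\begin{thm}\label{thm:KM}
Let $\N$ be a meromorphic connection, free of rank $r$ near $x_0$. Over a neighbourhood of $x_0$ there is a projective morphism $f:X'\to X$, an isomorphism outside $Z$, with the following property. Near each point of $f^{-1}(x_0)$, after extracting roots of suitable coordinates, the divisor $f^{-1}(Z)$ is $\{t_1\cdots t_l=0\}$, and every direction in $(S^1)^l$ lies in an open multisector on which $\N$ has a fundamental matrix of horizontal sections
$$G\cdot\operatorname{diag}(e^{\varphi_1},\dots,e^{\varphi_r}),\qquad G^{\pm1}=O(|t_1\cdots t_l|^{-N}).$$
Here the $\varphi_j$ are germs of meromorphic functions with poles on $\{t_1\cdots t_l=0\}$. If $X$ and $\N$ are algebraic, $f$ can be chosen algebraic.
\end{thm}

In the setting (Alg) we need the following complement.

\begin{lem}\label{lem:alg}
If $X$ and $\N$ are algebraic, the $\varphi_j$ can be chosen algebraic over $\C(t)$.
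\end{lem}

\begin{proof}
Let $\varphi=\varphi_j$ and $i\leq l$. Write $t'$ for the variables other than $t_i$, and $\pi_i\varphi=\sum_{k\geq1}a_k(t')t_i^{-k}$ for the polar part of $\varphi$ in $t_i$. For $t'$ in a non-empty open set, $\pi_i\varphi(\cdot,t')$ is an exponential factor of the restriction of $\N$ to the $t_i$-disc, since these factors are determined by the growth of solutions on a sector.

The Laurent coefficients in $t_i$ of an algebraic germ are algebraic over $\C(t')$. Thus, in a rational basis of $\N$, the equation in $t_i$ has coefficients in $\overline{\C(t')}((t_i))$. Its Levelt--Turrittin decomposition over this field involves only countably many elements of $\overline{\C(t')}$, so it specializes at very general $t'$. Hence there is a non-zero polynomial $P_k$ with $P_k(t',a_k(t'))=0$ for very general $t'$ in an open set, and therefore identically. So $\pi_i\varphi$ is algebraic.

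The $\pi_i$ are commuting projectors and preserve algebraic germs. It follows that $\varphi-\prod_i(1-\pi_i)\varphi$ is algebraic. The function $\prod_i(1-\pi_i)\varphi$ is holomorphic, and its exponential can be absorbed in $G$.
\end{proof}

\section{Definable constructibility of the tempered De Rham complex for holonomic $\D$-modules}

The main theorem is stated and proved in Subsection \ref{ss:general}. Subsection \ref{ss:direct} provides the tools which reduce it to meromorphic connections. These are treated in Subsection \ref{ss:mero}, using a result on real domains proved in Subsection \ref{ss:tame}.

\subsection{Localization and direct images}\label{ss:direct}

In this subsection gauges need not be definable.

\begin{lem}\label{lem:laplace}
The inclusion $\CC^\infty_\delta\subset\Db_\delta$ induces a quasi-isomorphism of Dolbeault complexes.
\end{lem}

\begin{proof}
The question is local. The Laplacian $\Delta=4\sum\partial_{z_k}\partial_{\bar z_k}$ is homotopic to zero on the Dolbeault complex of $\Db_\delta/\CC^\infty_\delta$. So it suffices to show that $\Delta$ is bijective on this quotient.

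Take a Whitney covering, the standard fundamental solution $E$ of $\Delta$, and $\vartheta\in C_c^\infty(B(0,\frac14))$ equal to $1$ near $0$. Put $E_i(x)=\vartheta(x/\varrho_i)E(x)$. The $E_i$ are bounded in $L^1$, and $\Delta E_i=\epsilon_0+R_i$, where $\epsilon_0$ is the Dirac mass and each derivative of $R_i$ is bounded by a constant times a power of $1/\varrho_i$. For $u\in\Db_\delta$ set $v=\sum_iE_i*(\chi_iu)$. The $i$-th term, evaluated on $\varphi$, is at most $C\varrho_i^{-N}\|\varphi\|_{C^N(B_i)}$. As $\sum\varrho_i^m<\infty$, we get $v\in\Db_\delta$. Moreover $\Delta v-u=\sum_iR_i*(\chi_iu)\in\CC^\infty_\delta$, which proves surjectivity. If $\Delta u\in\CC^\infty_\delta$, the identity $u=E_i*\Delta u-R_i*u$ on $\frac12B_i$ shows that $u\in\CC^\infty_\delta$.
\end{proof}

For $f:Y\to X$ holomorphic, the pull-back of smooth forms defines a $\D_Y$-linear morphism, compatible with composition,
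\begin{equation}\label{eq:pull}
\mathrm Df^*\OO^\delta_X\longrightarrow\OO_Y^{\delta\circ f}.
\end{equation}

\begin{lem}\label{lem:hyp}
\begin{enumerate}
\item If $h=z_1\cdots z_l$ is a product of coordinates, then $\OO^\delta_X[1/h]\to\OO_X^{\delta|h|}$ is a quasi-isomorphism.
\item If $f$ is a closed embedding, \eqref{eq:pull} is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are local. By induction we may assume that $X$ has coordinates $(z,y)$, that $h=z$ and that $Y=\{z=0\}$. We may also assume that $\delta\leq1$ is $1$-Lipschitz with compact support. We claim that the sequence
\begin{equation}\label{eq:ses}
0\to\bigoplus_{p,q\geq0}\partial_z^p\partial_{\bar z}^q\epsilon_0\otimes\Db_{\delta|_Y}\to\Db_\delta\to\Db_{\delta|z|}\to0
\end{equation}
is exact. For test functions $\varphi$ on $\{\delta|z|>0\}$ we have $p_N^{\delta|z|}(\varphi)\leq Cp_{2N}^\delta(\varphi)$. This is clear at points where $|z|\geq\delta/2$. At other points $(z,y)$, apply Taylor's formula on the segment to $(0,y)$, along which $\delta$ varies by a bounded factor. The Hahn--Banach theorem now gives surjectivity. An element $u$ of the kernel has finite order and support in $Y$, so it is a finite sum $\sum\partial_z^p\partial_{\bar z}^q\epsilon_0\otimes u_{pq}$. Up to a constant,
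$$\langle u_{pq},\varphi\rangle=\sum_i\big\langle u,\ z^p\bar z^q\,\vartheta(z/\varrho_i)\,\chi_i(0,y)\,\varphi(y)\big\rangle,$$
with $\vartheta$ a cut-off function as above. Hence $u_{pq}\in\Db_{\delta|_Y}$, and the claim is proved.

Multiplication by $z$ is bijective on the last term of \eqref{eq:ses}, and it is surjective and locally nilpotent on the first. Thus $\Db_\delta[1/z]=\Db_{\delta|z|}$, and (i) follows from Lemma \ref{lem:laplace}.

For (ii), let $K$ and $K'$ be the cones of $z$ acting on the Dolbeault complexes of $\CC^\infty_\delta$ and $\Db_\delta$, with differential $(v,u)\mapsto(-\bar\partial v,zv+\bar\partial u)$. The inclusion $K\to K'$ is a quasi-isomorphism, and \eqref{eq:pull} is the map $\alpha:(v,u)\mapsto f^*u$ on $K$. By \eqref{eq:ses}, $z$ is surjective on $\Db_\delta$ with kernel $\bigoplus_q\partial_{\bar z}^q\epsilon_0\otimes\Db_{\delta|_Y}$. On this kernel $\partial_{\bar z}$ is injective with cokernel $\epsilon_0\otimes\Db_{\delta|_Y}$. By Lemma \ref{lem:laplace} on $Y$, the map $\beta:w\mapsto(\bar\partial(1/z)\wedge w,0)$ is therefore a quasi-isomorphism $\OO_Y^{\delta|_Y}\to K'$. Finally, $(v,u)\mapsto(u/z,0)$ is a homotopy between the inclusion $K\to K'$ and $\beta\alpha$. So $\alpha$ is a quasi-isomorphism.
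\end{proof}

For $f$ proper, the projection formula and \eqref{eq:pull} give a morphism
\begin{equation}\label{eq:direct}
\DR^\delta_X(\mathrm Df_*\N)\simeq Rf_*\big(\N^r\Lotimes_{\D_Y}\mathrm Df^*\OO^\delta_X\big)\longrightarrow Rf_*\DR_Y^{\delta\circ f}\N .
\end{equation}

\begin{prop}\label{prop:direct}
If $f$ is projective and $\N$ is a good coherent $\D_Y$-module, then \eqref{eq:direct} is an isomorphism.
\end{prop}

\begin{proof}
The question is local on $X$. By Lemma \ref{lem:hyp}(ii) we may assume that $f$ is the projection $P\times X\to X$, with $P$ a projective space. Locally on $X$, the module $\N^r$ has left resolutions of any prescribed length by finite sums of modules $\OO(k)\otimes_\OO\D_Y$. Both sides of \eqref{eq:direct} have bounded cohomological amplitude, so it suffices to treat these modules. For them, \eqref{eq:direct} is the natural map
$$R\Gamma(P;\OO(k))\otimes\OO^\delta_X\longrightarrow f_*\big(\OO(k)\otimes_\OO\OO_Y^{\delta\circ f}\big).$$
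By Hodge theory, the smooth Dolbeault complex of $\OO(k)$ on $P$ retracts onto its cohomology, through operators which are continuous for the $C^\infty$ topology. Applied fibrewise, these operators commute with derivatives along $X$, and so they preserve the growth conditions. Hence the map is a homotopy equivalence.
\end{proof}

\subsection{The case of tame connections on real domains}\label{ss:tame}

Let $W\subset\R^m$ be a definable open set, $\delta$ a gauge on $W$ with definable graph, $U=\{\delta>0\}$, and $\lambda=3+1/\delta$. Let $\nabla=d+A$ be a flat connection on $U\times\C^r$ whose matrix has coefficients in $\CC^\infty_\delta(W)$. We denote by $L$ its local system of horizontal sections, and by $\E^\bullet_\delta$ its De Rham complex with coefficients in $\CC^\infty_\delta$.

\begin{df}\label{df:tame}
The connection is \emph{tame} if there are a finite covering of $U$ by definable open sets $V_a$, bases $e_{a,1},\dots,e_{a,r}$ of $L$ on $V_a$, continuous definable functions $\psi_{a,j}:V_a\to\R$ and an integer $N$, such that the matrix with columns $e^{-\psi_{a,j}}e_{a,j}$ and its inverse have norm at most $\lambda^N$ on $V_a$.

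For $t>0$ we then denote by $L_t$ (resp.\ $L'_t$) the subsheaf of $L$ generated by the sections $e_{a,j}$ over the open sets $\{\psi_{a,j}<t\log\lambda\}$ (resp.\ $\{\psi_{a,j}<t\}$).
\end{df}

The sets $V_a\cap V_{a'}$ have finitely many components, and the change of basis is constant on each. Hence there is $N'$ such that, if $e_{a',j'}$ occurs in the expansion of $e_{a,j}$ on a component, then on that component
\begin{equation}\label{eq:stokes}
\psi_{a',j'}\leq\psi_{a,j}+N'\log\lambda .
\end{equation}
On $V_a$, the system $(L_t)$ is thus cofinal with $\big(\bigoplus_j\C_{\{\psi_{a,j}<t\log\lambda\}}e_{a,j}\big)$. The goal of this subsection is the following formula.

\begin{thm}\label{thm:core}
Assume that $W=\R^m$, that $\delta$ has compact support and that $\nabla$ is tame. Then
$$H^k\Gamma(\R^m;\E^\bullet_\delta)\simeq\varinjlim_tH^k(U;L_t).$$
This isomorphism is compatible with the natural maps of both sides to $H^k(U;L)$. It is also compatible with restriction from $(\R^m,\delta)$ to $(E,\delta')$, for any affine subspace $E$ and any definable gauge $\delta'\leq\delta$ on $E$.
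\end{thm}

The statement is unaffected by enlarging $\St$. Until the end of its proof we assume that $\St$ defines $\exp$.

For $V\subset\R^m$ open, the group of \emph{definable $p$-chains} is
$$C_p(V)=\varinjlim H_p(S,S';\mathbb Z),$$
where $S'\subset S\subset V$ are compact definable sets with $\dim S\leq p$ and $\dim S'<p$. Concretely, a chain $\gamma$ is an integral combination of oriented $p$-simplices of a definable triangulation, taken up to subdivision. Its support $|\gamma|$ is the union of the closed simplices which occur. For $P$ definable, the chain $\gamma|P$ is obtained by choosing a triangulation compatible with $P$ and keeping the open simplices contained in $P$. Boundaries, images by continuous definable maps and products with an interval are inherited from homology. A definable homotopy $H$ thus gives an operator on chains with $\partial H+H\partial=H_{1*}-H_{0*}$.

A continuous definable map $\tau:\Delta^p\to\R^m$ gives a chain, which we call a \emph{simplex}. A set $\Gamma$ of $p$-chains is \emph{bounded} if there are an integer $\mu$ and a definable family of simplices such that each $\gamma\in\Gamma$ is a sum, with signs, of at most $\mu$ members of the family. The chains of a bounded set may come arbitrarily close to the boundary of $V$.

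\begin{lem}\label{lem:chains}
Let $\Gamma$ be bounded and let $(P_b)$ be a definable family of sets. Then the chains $\gamma|P_b$, for $\gamma\in\Gamma$, form a bounded set. Moreover, the simplices used to write $\gamma|P_b$ can be chosen with image in its support.
\end{lem}

\begin{proof}
Write $\gamma=\sum\pm\tau_k$, $S=\bigcup\tau_k(\Delta^p)$ and $S'=\bigcup\tau_k(\partial\Delta^p)$. The triples $(S,S',S\cap P_b)$ belong to a definable family. By Theorem \ref{thm:omin}(i) they have triangulations with a bounded number of simplices, all taken from one definable family. It remains to bound the coefficients of $\gamma$ in these triangulations. Outside a subset of $S$ of dimension $<p$, the map $\bigsqcup_k\Delta^p\to S$ is a finite covering. The coefficients are at most the cardinalities of its finite fibres, and these are bounded by uniform finiteness.
\end{proof}

It follows that boundaries, and images under definable families of maps or homotopies, take bounded sets to bounded sets.

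Put $\CC^p(V)=\operatorname{Hom}(C_p(V),\C)$. Since chains can be cut into small pieces, $\CC^\bullet$ is a complex of sheaves on $\R^m$. Let $V$ be definable and $w:V\to\R_{>0}$ continuous and definable. We denote by $\CC^p_w(V)$ the space of $c\in\CC^p(V)$ such that, for every bounded $\Gamma\subset C_p(V)$,
$$|c(\gamma)|\leq C_\Gamma\max_{|\gamma|}w\qquad(\gamma\in\Gamma,\ \gamma\neq0).$$

\begin{lem}\label{lem:poincare}
Let $V$ be relatively compact in $\R^m$. The $\CC^p_w$ are acyclic sheaves on $V_{\mathrm{def}}$. They form a resolution of the sheaf of locally constant functions which are $O(w)$.
\end{lem}

\begin{proof}
Given a finite definable open covering $V'=\bigcup V'_k$, choose a definable partition $V'=\bigsqcup P_k$ with $\overline{P_k}\cap V'\subset V'_k$. The operators
\begin{equation}\label{eq:pu}
c\longmapsto c(\,\cdot\,|P_k)
\end{equation}
form a partition of unity subordinate to the covering, and they preserve the bounds by Lemma \ref{lem:chains}. So all augmented \v Cech complexes are exact, which proves the first assertion. A $0$-cocycle is a function constant along definable paths, and points form a bounded set. This identifies the kernel in degree $0$.

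It remains to cover any definable open set, say $V$ itself, by finitely many definable open sets on which $\CC^\bullet_w$ is exact in positive degrees. Put $\omega=w/(1+w)$ and identify $V$ with the graph of $\omega$. By Theorem \ref{thm:omin}(ii), the closure of this graph has a triangulation in which $\omega$ is affine on simplices and $V$ is an open union of open simplices. Let $\sigma\subset V$ be an open simplex and $V_\sigma\subset V$ its open star. Segments below are taken in this triangulation.

Suppose first that $\omega$ is positive at all vertices of $\sigma$, say greater than $\varepsilon>0$. Then $V_\sigma\cap\{\omega>\varepsilon\}$ contains $\sigma$ and is star-shaped with respect to the barycentre $v$ of $\sigma$. For $y$ in this set, $w\leq\max(w(v),w(y))\leq Cw(y)$ on $[v,y]$. So the cone operator preserves $\CC^\bullet_w$, which is therefore exact in positive degrees on this set.

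Suppose next that $\omega(v)=0$ for a vertex $v$ of $\sigma$. The maps $h_s(y)=(1-s)v+sy$, for $0<s\leq1$, preserve $V_\sigma$ and satisfy $w\circ h_s\leq sw$. Let $H_k$ be the homotopy $(h_s)$ restricted to $2^{-k-1}\leq s\leq2^{-k}$. The $H_k$ belong to one definable family, and so do the $h_s$. Hence, for $c\in\CC^\bullet_w(V_\sigma)$ and $\gamma$ in a bounded set,
$$|c(H_k\gamma)|\leq C2^{-k}\max_{|\gamma|}w,\qquad c(h_{s*}\gamma)\to0\quad(s\to0).$$
Thus $(Kc)(\gamma)=\sum_{k\geq0}c(H_k\gamma)$ defines an operator on $\CC^\bullet_w(V_\sigma)$ with $dK+Kd=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
\emph{Step 1: tempered cochains.} For $V\subset U$ definable and open, let $\B^p(V)$ be the space of $c\in\Gamma(V;\CC^p\otimes L)$ such that, writing $c=\sum_jc_{a,j}e_{a,j}$ on $V\cap V_a$, one has
$$c_{a,j}\in\CC^p_{w}(V\cap V_a),\qquad w=\lambda^Ne^{-\psi_{a,j}},$$
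for some $N$ and all $a,j$. The operators \eqref{eq:pu} show that $\B^p$ is an acyclic sheaf on $U_{\mathrm{def}}$. If $V\subset V_a$, it suffices by \eqref{eq:stokes} to impose the condition for the index $a$. So, on $V_a$, the complex $\B^\bullet$ is a direct sum of inductive limits of complexes as in Lemma \ref{lem:poincare}. It is therefore a resolution of its cohomology sheaf in degree $0$. On a connected $V\subset V_a$, this sheaf is spanned by those $e_{a,j}$ for which $\psi_{a,j}<t\log\lambda$ on $V$ for some $t$. Hence it is the sheaf $\varinjlim_tL_t$ on $U_{\mathrm{def}}$, and \eqref{eq:site} gives
$$H^k(\B^\bullet(U))\simeq\varinjlim_tH^k(U;L_t).$$

\emph{Step 2: \v Cech complexes.} Choose a Whitney covering with $\varrho|A|\leq1$. By Gronwall's lemma, the fundamental matrix on $B_i$ normalized at $x_i$ and its inverse are bounded uniformly in $i$. By the differential equation, each of their derivatives is bounded by a constant times a power of $1/\varrho_i$. In particular, the norm of a horizontal section varies on $B_i$ by a bounded factor.

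For $I=(i_0,\dots,i_q)$ put $B_I=B_{i_0}\cap\dots\cap B_{i_q}$ and $\varrho_I=\varrho_{i_0}$. Consider the following spaces of \v Cech $q$-cochains. Norms are sup norms on $B_I$, and constants are independent of $I$.
\begin{itemize}
\item $\check C^q(L)$: families $s_I\in L(B_I)$ with $\|s_I\|\leq C\varrho_I^{-N}$ for some $C,N$.
\item $\check C^q(\E^p)$: families of smooth $\C^r$-valued $p$-forms $u_I$ with $\|\partial^\alpha u_I\|\leq C_\alpha\varrho_I^{-N_\alpha}$ for all $\alpha$.
\item $\check C^q(\CC^p)$: families $c_I\in\operatorname{Hom}(C_p(B_I),L(B_I))$ for which there is $N$ such that, for every bounded $\Gamma$, one has $\|c_I(\gamma)\|\leq C_\Gamma\varrho_I^{-N}$ for $\gamma\in\Gamma\cap C_p(B_I)$.
\end{itemize}
We shall show that the natural maps
\begin{equation}\label{eq:zigzag}
\Gamma(\R^m;\E^\bullet_\delta)\to\operatorname{Tot}\check C^\bullet(\E^\bullet)\leftarrow\check C^\bullet(L)\to\operatorname{Tot}\check C^\bullet(\CC^\bullet)\leftarrow\B^\bullet(U)
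\end{equation}
are well defined quasi-isomorphisms.

For the two middle maps, trivialize $L$ on $B_{i_0}$ and contract the convex set $B_I$ linearly to one of its points. For forms this gives the Poincar\'e operator, which is bounded for each $C^k$ norm uniformly in $I$. For cochains it preserves the bounds because all these contractions belong to one definable family. For the first map, use the partition of unity $(\chi_i)$.

For the last map, put $A_i=\frac12B_i\setminus\bigcup_{k<i}\frac12B_k$. These sets partition $U$. Each is described by a bounded number of balls, so they belong to one semialgebraic family. By Lemma \ref{lem:chains}, the formula $(Kc)_I(\gamma)=\sum_ic_{iI}(\gamma|A_i)$, which has a bounded number of non-zero terms, preserves the bounds. So $\check C^\bullet(\CC^p)$ is exact in positive degrees. It remains to identify its cocycles of degree $0$ with $\B^p(U)$.

\emph{Step 3: comparison of the bounds.} Let $c\in\Gamma(U;\CC^p\otimes L)$, and let $\tau$ be a simplex with image in $B_i\cap V_a$. This image is connected, so on it each $e_{a,j}$ agrees with a horizontal section over $B_i$. By tameness, $\psi_{a,j}$ oscillates there by $O(\log\lambda)$. For $x$ in the image, the value at $x$ of $c(\tau)\in L(B_i)$ is $\sum_jc_{a,j}(\tau)e_{a,j}(x)$. Therefore
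\begin{equation}\label{eq:compare}
\lambda(x)^{-N_0}\|c(\tau)\|\leq\max_j|c_{a,j}(\tau)|e^{\psi_{a,j}(x)}\leq\lambda(x)^{N_0}\|c(\tau)\|,
\end{equation}
with $N_0$ independent of $c,\tau,i$ and $x$.

Let $c\in\B^p(U)$, let $\Gamma$ be bounded and $\gamma\in\Gamma\cap C_p(B_i)$. Fix a definable partition $U=\bigsqcup P_a$ with $\overline{P_a}\cap U\subset V_a$. By Lemma \ref{lem:chains}, $\gamma|P_a$ is a sum of a bounded number of simplices in $B_i\cap V_a$, taken from a family depending only on $\Gamma$. The bound on the oscillation and \eqref{eq:compare} give $\|c(\gamma)\|\leq C_\Gamma\varrho_i^{-N}$, with $N$ independent of $\Gamma$.

Conversely, assume these inequalities, and let $\gamma\in\Gamma\cap C_p(V_a)$. Then $\gamma$ is the finite sum $\sum_i\gamma|A_i$. Each term is a sum of a bounded number of simplices with image in $B_i\cap|\gamma|$, again taken from a family depending only on $\Gamma$. By \eqref{eq:compare}, for some $N_1$ independent of $\Gamma$,
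$$|c_{a,j}(\gamma|A_i)|\leq C'_\Gamma\,\varrho_i^m\,\max_{|\gamma|}\lambda^{N_1}e^{-\psi_{a,j}}.$$
Since $\sum\varrho_i^m<\infty$, we get $c\in\B^p(U)$. This proves the isomorphism.

\emph{Step 4: compatibilities.} The diagram \eqref{eq:zigzag} maps to the same diagram without growth conditions, all of whose terms compute $H^\bullet(U;L)$. This gives the first compatibility. Given $(E,\delta')$, a Whitney covering for $\delta'$ with $\varrho'\leq\varrho/10$ refines $(B_i\cap E)$. A refinement map induces a morphism between the two diagrams \eqref{eq:zigzag} which is the restriction on the end terms. For $(E,\delta')=(\R^m,\delta)$ this shows that the isomorphism does not depend on the covering. In general it gives the second compatibility.
\end{proof}

We return to an arbitrary $\St$ and an arbitrary $W$. If $\St$ does not define $\exp$, the sheaves $L_t$ need not be constructible for $\St$. The next lemma remedies this.

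\begin{lem}\label{lem:poly}
Let $\St$ be polynomially bounded and $\nabla$ tame. For every definable open $V\subset U$, the map $\varinjlim_tH^k(V;L'_t)\to\varinjlim_tH^k(V;L_t)$ is bijective.
\end{lem}

\begin{proof}
A definable function $u\leq N\log\lambda$ is bounded above. Indeed, $s\mapsto\sup_{\lambda\leq s}u$ is definable, non-decreasing and at most $N\log s$; were it unbounded, its inverse would outgrow every polynomial. So the term $N'\log\lambda$ in \eqref{eq:stokes} can be replaced by a constant, and on $V_a$ the system $(L'_t)$ is cofinal with $\big(\bigoplus_j\C_{\{\psi_{a,j}<t\}}e_{a,j}\big)$.

By the Mayer--Vietoris sequence we may thus assume that $V\subset V_a$, and consider a single function $\psi=\psi_{a,j}$. Put
$$Z_s=V\cap\{\psi\geq s\},\qquad Z_{s,t}=Z_s\cap\{\lambda\leq e^{\psi/t}\}.$$
As $\log\lambda\geq1$, the $Z_{s,t}$ are cofinal with the sets $V\cap\{\psi\geq t\log\lambda\}$. Passing to complements, it suffices to show that $Z_{s,t}$ is a deformation retract of $Z_s$ when $s$ is large with respect to $t$. By Theorem \ref{thm:omin}(i) and polynomial boundedness, the map $(\psi,\lambda):V\to\R^2$ is trivial over some region $\{(u,v);\ u>s_0,\ v>u^M\}$. Take $s>s_0$ such that $e^{u/t}>u^M$ for $u\geq s$. In the trivialization, move each point with $v>e^{u/t}$ linearly down to $v=e^{u/t}$. This is the required retraction.
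\end{proof}

\begin{prop}\label{prop:tame}
Let $\nabla$ be tame, and let $\iota:U\to W$ be the inclusion.
\begin{enumerate}
\item There is a finite definable partition of $W$ on whose members the sheaves $H^k(\E^\bullet_\delta)$ are locally constant of finite rank.
\item If $W=W_0\times T$, the restriction of forms $\E^\bullet_\delta|_{W_0\times\{b\}}\to\E^\bullet_{\delta(\cdot,b)}$ is a quasi-isomorphism for generic $b\in T$.
\item If all $\psi_{a,j}$ vanish, then $\E^\bullet_\delta\simeq R\iota_*L$.
\end{enumerate}
\end{prop}

\begin{proof}
For a ball $O\Subset W$, apply Theorem \ref{thm:core} to $\delta'=\min(\delta,\delta_O)$, and call $L^O_t$ the corresponding sheaves. We get maps, natural in $O$,
$$H^k\Gamma(O;\E^\bullet_\delta)\leftarrow H^k\Gamma(\R^m;\E^\bullet_{\delta'})\simeq\varinjlim_tH^k(U\cap O;L^O_t)\leftarrow\varinjlim_tH^k(U\cap O;L_t).$$
On any $O'\Subset O$ the gauges $\delta$ and $\delta'$ are comparable, and the systems $(L_t)$ and $(L^O_t)$ are cofinal. Hence both arrows become bijective in the limit over the balls containing a given point. Put $F_t=L'_t$ if $\St$ is polynomially bounded and $F_t=L_t$ otherwise. With Lemma \ref{lem:poly} we obtain
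\begin{equation}\label{eq:sheaf}
H^k(\E^\bullet_\delta)\simeq\varinjlim_tR^k\iota_*F_t,
\end{equation}
compatibly with restriction to affine subspaces and with the maps to $R^k\iota_*L$. This proves (iii), since in that case $F_t=L$.

By Theorem \ref{thm:omin}(iii), the open sets which define $F_t$ form definable families in $t$. Apply Theorem \ref{thm:omin}(i) to the projection $W_0\times T\times\R_{>0}\to T\times\R_{>0}$, compatibly with these families, with $U$ and with the $V_a$. We may take the partition of the base to be a cylindrical cell decomposition. A cell is contractible, so in the trivialization over it $L$ and its sections $e_{a,j}$ are pulled back from one fibre. The same is then true of the family of sheaves $F_t$.

Let $b$ lie in an open cell of $T$. For all large $t$, the point $(b,t)$ lies in an open cell. Then $(W,U,F_t)$ is topologically a product over a neighbourhood of $b$, and $R\iota_*F_t$ commutes with restriction to $W_0\times\{b\}$. By \eqref{eq:sheaf}, this proves (ii).

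For (i), use the same construction with $W_0=W$ and $T$ a point. We get a definable family of homeomorphisms $\theta_t$ of $W$, for $t>t_0$, such that $R^k\iota_*F_t\simeq\theta_{t*}G$ for a fixed sheaf $G$. There is a finite definable partition $W=\bigsqcup\Sigma_l$ on whose members $G$ is locally constant, of rank at most $r_0$ say. Take a cylindrical cell decomposition of $W\times\R$ compatible with the sets $\{(x,t);\ t>t_0,\ x\in\theta_t(\Sigma_l)\}$. Over a cell $S\subset W$, the highest cell has the form $\{t>g(x)\}$ with $g$ continuous, and it is contained in one of these sets. Let $S'\subset S$ be a compact contractible neighbourhood of a point. For $t>\max_{S'}g$, the sheaf $R^k\iota_*F_t$ is constant on $S'$, of rank at most $r_0$. As $S'$ is connected, the same holds for the inductive limit.
\end{proof}

\subsection{The case of meromorphic connections}\label{ss:mero}

We carry parameters through the induction. Let $T\subset\C^\nu$ be a definable open set and $\delta$ a definable gauge on $X\times T$. Put $\delta_b=\delta(\cdot,b)$ and
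$$K_\delta(\M):=\DR^\delta_{X\times T}(\M\boxtimes\OO_T)[-\nu]\simeq\M^r\Lotimes_{\D_X}\mathcal P^\delta .$$
Here $\mathcal P^\delta$ is the complex of forms with coefficients in $\CC^\infty_\delta$ which are of type $(0,\bullet)$ along $X$ and of any type along $T$, with differential $\bar\partial_X+d_T$. Restriction of forms gives a morphism, functorial in $\M$,
$$\mathrm{res}_b:K_\delta(\M)|_{X\times\{b\}}\longrightarrow\DR_X^{\delta_b}\M .$$
We say that $\M\in D^b_h(\D_X)$ has \emph{property} (P) if, for all such $T$ and $\delta$:
\begin{itemize}
\item[(P1)] $K_\delta(\M)$ is constructible;
\item[(P2)] each point of $X$ has a neighbourhood on which $\mathrm{res}_b$ is an isomorphism for generic $b$.
\end{itemize}
We say that $\M$ has \emph{property} (R) if $R\Gamma_{\{\delta=0\}}\DR^\delta_X\M=0$ for every definable gauge $\delta$ on $X$. Both properties can be checked on an open covering of $X$, and both pass to shifts, cones and direct summands.

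\begin{prop}\label{prop:mero}
A meromorphic connection $\N$ with poles on a simple normal crossing divisor $Z$ has property \textup{(P)}. If it is regular, it has property \textup{(R)}.
\end{prop}

\begin{proof}
We work on a small ball $W_0$ centred at a point $x_0$, on which $Z$ has equation $h=z_1\cdots z_l$. We may assume that $\delta\leq1$ and, after adding a trivial connection, that $\N$ is free on $W_0$. The module $\N$ is flat over $\OO_X$. So, up to a shift, $K_\delta(\N)$ is the holomorphic De Rham complex of $\N\otimes_{\OO_X}\OO^\delta_{X\times T}=\OO^\delta_{X\times T}[1/h]^r$. By Lemma \ref{lem:hyp}(i), this complex maps quasi-isomorphically to the complex $\E^\bullet_{\delta|h|}$ of the pull-back of $\N$ to $W_0\times T$. This map commutes with restriction of forms.

We check that the connection is tame for the gauge $\delta|h|$. In Theorem \ref{thm:KM}, take the multisectors small enough for the ramification to be injective on them. By compactness of $f^{-1}(x_0)$ and of the tori of directions, the images of finitely many of them cover $W_0\setminus Z$, once $W_0$ is small. Multiply these images by $T$ and intersect them with $(W_0\times T)\cap\{\delta|h|>0\}$ to get the sets $V_a$. Put $\psi_{a,j}=\operatorname{Re}\varphi_j$. These data are definable: in the setting (An) because $\St$ contains $\Ran$, and in the setting (Alg) by Lemma \ref{lem:alg}. The bounds of Definition \ref{df:tame} hold because $|h\circ f|\leq C|t_1\cdots t_l|$.

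Property (P) now follows from Proposition \ref{prop:tame}(i) and (ii). If $\N$ is regular, its fundamental matrices and their inverses have moderate growth on multisectors (\cite{De}), so we can take $\psi_{a,j}=0$. By Proposition \ref{prop:tame}(iii), $\DR^\delta_X\N$ is then a derived direct image from $\{\delta|h|>0\}$, which implies (R).
\end{proof}

\subsection{The general statement}\label{ss:general}

\begin{prop}\label{prop:all}
Every $\M\in D^b_h(\D_X)$ has property \textup{(P)}. If it is regular, it has property \textup{(R)}.
\end{prop}

\begin{proof}
We may assume that $\M$ is a module, and we argue by induction on the dimension $d$ of its support $S$. Locally on $X$ (for the Zariski topology in the setting (Alg)), $\M$ is good and there is a hypersurface $H$, possibly empty, with the following properties: $\dim(S\cap H)<d$, the set $S\setminus H$ is a manifold of pure dimension $d$, and $\M|_{X\setminus H}$ is the direct image of a flat bundle on it. The kernel and cokernel of $\M\to\M[*H]$ are holonomic and supported in $S\cap H$. So it suffices to treat $\M[*H]$.

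By resolution of singularities there is a projective morphism $f:Y\to X$, with $Y$ smooth, such that $Z=f^{-1}(H)$ is a simple normal crossing divisor and $Y\setminus Z\simeq S\setminus H$. Then $\N=(\mathrm Df^*\M)[*Z][d-\dim X]$ is a meromorphic connection, it is good as a $\D_Y$-module, and $\M[*H]\simeq\mathrm Df_*\N$. Proposition \ref{prop:direct} gives
$$K_\delta(\M[*H])\simeq R(f\times\mathrm{id})_*K_{\delta\circ(f\times\mathrm{id})}(\N).$$
By Proposition \ref{prop:mero}, this proves (P1). The isomorphism is induced by pull-back of forms, so it commutes with $\mathrm{res}_b$. Hence (P2) follows from proper base change and the compactness of the fibres of $f$.

If $\M$ is regular, so are all the modules used above. Property (R) then follows from the formula $R\Gamma_{\{\delta=0\}}Rf_*\simeq Rf_*R\Gamma_{\{\delta\circ f=0\}}$.
\end{proof}

A definable family of gauges need not be Lipschitz, or even continuous, in the parameter. It is so generically.

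\begin{lem}\label{lem:lip}
Let $Q\subset\R^m$ be a closed box, $B\subset\R^\nu$ a definable open set, and $\delta:Q\times B\to\R$ a definable function such that each $\delta(\cdot,b)$ is Lipschitz. Then $\delta$ is locally Lipschitz on $Q\times B'$, for a dense definable open set $B'\subset B$.
\end{lem}

\begin{proof}
After removing from $B$ a set of smaller dimension, the sup norm and the Lipschitz constant of $\delta(\cdot,b)$ are continuous in $b$, and $\delta$ is continuous (\cite[Ch.~6, \S2]{vdD}). Let $\Omega$ be the dense open set on which $\delta$ is $C^1$. Let $\mu(b)\in[0,\infty]$ be the supremum of $|\partial_{b_1}\delta(x,b)|$ over the $x$ with $(x,b)\in\Omega$.

Suppose that $\mu=\infty$ on a compact segment $J$, of positive length, parallel to the $b_1$-axis. By definable choice there is a definable family of maps $x_R:J\to Q$ with $(x_R(b),b)\in\Omega$ and $|\partial_{b_1}\delta(x_R(b),b)|>R$. The coordinates of $x_R$ and the function $g_R(b)=\delta(x_R(b),b)$ are uniformly bounded, and they are piecewise $C^1$ and monotone with a bounded number of pieces. So their total variations are bounded independently of $R$. But the chain rule gives $R\cdot\operatorname{length}(J)\leq\operatorname{Var}g_R+C\operatorname{Var}x_R$, a contradiction.

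Hence $\mu$ is finite and continuous on a dense definable open set, and likewise for the other coordinates of $b$. To conclude, note that a continuous definable function on a box is Lipschitz if its gradient is bounded on a dense definable open set: a generic segment meets the complement in a finite set.
\end{proof}

\begin{thm}\label{thm:main}
In either of the settings \textup{(An)} and \textup{(Alg)}, let $\M\in D^b_h(\D_X)$.
\begin{enumerate}
\item For every definable gauge $\delta$ on $X$, the complex $\DR^\delta_X\M$ is constructible. If $\delta$ has compact support, the spaces $H^k(X;\DR^\delta_X\M)$ are finite dimensional.
\item Let $(\delta_b)_{b\in B}$ be a definable family of gauges and $Q\subset X$ a compact definable set. Then $B$ has a finite definable partition on whose members the numbers $\dim H^k(Q;\DR_X^{\delta_b}\M)$ are constant.
\item If $\M$ is regular, $\delta$ is a definable gauge and $\iota$ is the inclusion of $\{\delta>0\}$, then $\DR^\delta_X\M\to R\iota_*\iota^{-1}\DR_X\M$ is an isomorphism.
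\end{enumerate}
\end{thm}

\begin{proof}
Assertion (i) is (P1) with $T$ a point. Assertion (iii) is (R), since $\DR^\delta_X\M=\DR_X\M$ on $\{\delta>0\}$.

We prove (ii) by induction on $\dim B$. By cell decomposition we may assume that $B$ is open in $\R^\nu$, and it suffices to treat a dense definable open subset of $B$. Multiply the $\delta_b$ by a definable Lipschitz cut-off function, with compact support and equal to $1$ near $Q$. By Lemma \ref{lem:lip} we may then assume that $\delta(x,b)=\delta_{\operatorname{Re}b}(x)$ is a gauge on $X\times T$, where $T=B+\sqrt{-1}\,\R^\nu$. By (P2) and the compactness of $Q$, for generic $b\in T$ the space $H^k(Q;\DR_X^{\delta_{\operatorname{Re}b}}\M)$ is the stalk at $b$ of the $k$-th direct image on $T$ of $K_\delta(\M)|_{Q\times T}$. By (P1), the dimension of this stalk is a definable function of $b$ with finitely many values. Projecting to $B$ gives the result on a dense definable open subset.
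\end{proof}

The theorem of the introduction is the case $\delta=\delta_U$.

\subsection{Real manifolds and optimality}

\begin{cor}\label{cor:real}
Let $X$ be a complexification of a real analytic manifold $Y$; in the setting \textup{(Alg)}, let $X$ be defined over $\R$ and $Y=X(\R)$. Let $S\subset Y$ be closed and definable, and let $\mathcal I_S\subset\CC^\infty_Y$ be the ideal of functions flat on $S$. For $\M\in D^b_h(\D_X)$, the complex $\RHom_{\D_X}(\M,\mathcal F)$ is constructible when $\mathcal F$ is any of
$$\Gamma_S\Db_Y,\qquad\Db_Y/\Gamma_S\Db_Y,\qquad\mathcal I_S,\qquad\CC^\infty_Y/\mathcal I_S .$$
\end{cor}

\begin{proof}
The question is local. By \eqref{eq:ext}, the Dolbeault complex of $\Gamma_S\Db_X$ is, up to a shift, the cone of $\OO_X\to\OO_X^{\delta_{X\setminus S}}$. It is also isomorphic to $\Gamma_S\Db_Y[-\dim Y]$, because $\Gamma_S\Db_X=\C[\partial_{\bar z}]\otimes\Gamma_S\Db_Y$. So Theorem \ref{thm:main} gives the first case. The second follows by applying the first to $S$ and to $Y$.

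For the third, take a finite free resolution of $\M$. It represents $\RHom(\M,\mathcal I_S)$ by a complex $\mathcal G$ of powers of $\mathcal I_S$. The transposed complex $\mathcal G'$ of powers of $\Db_Y/\Gamma_S\Db_Y$ is constructible, by the second case applied to the dual of $\M$. For a ball $O$, the complex of nuclear Fr\'echet spaces $\Gamma(O;\mathcal G)$ has dual $\Gamma_c(O;\mathcal G')$. The latter has finite dimensional cohomology, so the differentials have closed range and the cohomology spaces are dual. Hence $\mathcal G$ is the Verdier dual of $\mathcal G'$, and it is constructible. The last case follows by applying the third to $S$ and to $\emptyset$.
\end{proof}

\begin{cor}
Let $M$ be a holonomic module over the Weyl algebra $A_n$, and let $U\subset\R^n$ be an open set, possibly unbounded, definable in some o-minimal expansion of the real field. Let $\mathcal S'(U)$ be the space of restrictions to $U$ of tempered distributions on $\R^n$. Then the spaces $\operatorname{Ext}^k_{A_n}(M,\mathcal S'(U))$ are finite dimensional.
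\end{cor}

\begin{proof}
Take $X=\mathbb P^n(\C)$, with hyperplane at infinity $H$, and $Y=\mathbb P^n(\R)$. The sheaf $\mathcal F=\Db_Y/\Gamma_{Y\setminus U}\Db_Y$ is a soft $\D_X[*H]$-module with $\Gamma(Y;\mathcal F)=\mathcal S'(U)$. Let $M'$ be the right module dual to $M$, and let $\M'=M'\otimes_{A_n}\D_X[*H]$, which is algebraic and holonomic. A finite free resolution of $M'$ shows that
$$R\Gamma(Y;\M'\Lotimes_{\D_X}\mathcal F)\simeq M'\Lotimes_{A_n}\mathcal S'(U)\simeq R\!\operatorname{Hom}_{A_n}(M,\mathcal S'(U))[n].$$
Since $Y$ is compact, Corollary \ref{cor:real} gives the result.
\end{proof}

If $\St$ is polynomially bounded, tempered distributions form a flabby sheaf for finite definable coverings (\cite{Sh}), and the tempered De Rham complex is defined on the definable site as in \cite{KS01}. The sheaves $\C_U$ generate the constructible complexes with compact support. So in this case Theorem \ref{thm:main}(i) gives the statement conjectured in \cite{KS03} for all complexes constructible with respect to $\St$. Our last result shows that no such formulation exists for the other structures, and that o-minimality cannot be weakened.

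\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item If $\St$ is not polynomially bounded, there are an algebraic holonomic module $\M$ on $\C$ and bounded definable open sets $U_+,U_-$ for which the spaces $H^k(\C;\DR^t_V\M)$, with $V=U_+\cup U_-,\ U_\pm,\ U_+\cap U_-$, fit in no Mayer--Vietoris exact sequence.
\item Let $\mathscr R$ be an arbitrary expansion of the real field. The spaces $H^k(\C^n;\DR^t_U\M)$ are finite dimensional for all $n$, all algebraic holonomic $\M$ and all bounded open $U$ definable in $\mathscr R$, if and only if the open sets definable in $\mathscr R$ generate an o-minimal structure.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The structure $\St$ defines $\exp$. Let $\M$ be the meromorphic connection of rank one with horizontal section $e^{1/z}$. Write $z=x+\sqrt{-1}\,y$ and
$$U=\{|y|<x<1\},\qquad U_\pm=U\cap\{\pm y>-e^{-1/x}\}.$$
For $V=U$, $U_\pm$ or $U_+\cap U_-$ we have $\delta_V\leq|z|$. So $H^k(V):=H^{k-1}(\C;\DR^t_V\M)$ is the cohomology of $\Gamma(\C;\E^\bullet_{\delta_V})$. The function $e^{1/z}$ is not tempered on $U_\pm$, since these sets contain sectors. It is tempered on $U_+\cap U_-$, where the distance to the boundary is at most $e^{-1/x}$. Thus $H^0(U_\pm)=0$ and $H^0(U_+\cap U_-)=\C$, and a Mayer--Vietoris sequence would force $H^1(U)\neq0$.

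By Theorem \ref{thm:core}, $H^k(U)=\varinjlim_tH^k(U,Z_t;\C)$, where
$$Z_t=\{z\in U;\ \operatorname{Re}(1/z)\geq t\log(3+1/\delta_U)\}.$$
For $t\geq2$ this set lies in $\{x<\frac12\}$, where $\delta_U=(x-|y|)/\sqrt2$. There both $\operatorname{Re}(1/z)$ and $\delta_U$ increase as $|y|$ decreases. So $Z_t$ retracts vertically onto the interval $\{x>0;\ x\log(3+\sqrt2/x)\leq1/t\}$. Hence $H^k(U)=0$ for all $k$.

(ii) The condition is sufficient by Theorem \ref{thm:main}. If it fails, then by a theorem of C.~Miller and P.~Speissegger (\cite{MS}) $\mathscr R$ defines an open set $J\subset\R$ with infinitely many components. We may assume $J$ bounded. The characteristic functions of the components of $J\times(0,1)\subset\C$ are linearly independent tempered solutions of $\M=\OO_\C$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Co} M.~Coste. \emph{An introduction to o-minimal geometry}. Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

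\bibitem{DK} A.~D'Agnolo and M.~Kashiwara. Riemann--Hilbert correspondence for holonomic D-modules. \emph{Publ. Math. IH\'ES}, 123:69--197, 2016.

\bibitem{De} P.~Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Math. 163, Springer, 1970.

\bibitem{vdD} L.~van den Dries. \emph{Tame topology and o-minimal structures}. Cambridge University Press, 1998.

\bibitem{EP} M.~J. Edmundo and L.~Prelli. Sheaves on $\mathcal T$-topologies. arXiv:1002.0690.

\bibitem{Hi} M.~Hien. Periods for flat algebraic connections. \emph{Invent. Math.}, 178:1--22, 2009.

\bibitem{Ka75} M.~Kashiwara. On the maximally overdetermined system of linear differential equations, I. \emph{Publ. RIMS}, 10:563--579, 1975.

\bibitem{Ka84} M.~Kashiwara. The Riemann--Hilbert problem for holonomic systems. \emph{Publ. RIMS}, 20:319--365, 1984.

\bibitem{Ka03} M.~Kashiwara. \emph{D-modules and microlocal calculus}. Transl. Math. Monogr. 217, Amer. Math. Soc., 2003.

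\bibitem{KS90} M.~Kashiwara and P.~Schapira. \emph{Sheaves on manifolds}. Springer, 1990.

\bibitem{KS96} M.~Kashiwara and P.~Schapira. Moderate and formal cohomology associated with constructible sheaves. \emph{M\'em. Soc. Math. France}, 64, 1996.

\bibitem{KS01} M.~Kashiwara and P.~Schapira. Ind-sheaves. \emph{Ast\'erisque}, 271, 2001.

\bibitem{KS03} M.~Kashiwara and P.~Schapira. Microlocal study of ind-sheaves I: micro-support and regularity. \emph{Ast\'erisque}, 284:143--164, 2003.

\bibitem{KS16} M.~Kashiwara and P.~Schapira. \emph{Regular and irregular holonomic D-modules}. Cambridge University Press, 2016.

\bibitem{Ke} K.~S. Kedlaya. Good formal structures for flat meromorphic connections, II: excellent schemes. \emph{J. Amer. Math. Soc.}, 24:183--229, 2011.

\bibitem{Ma} B.~Malgrange. Connexions m\'eromorphes, II: le r\'eseau canonique. \emph{Invent. Math.}, 124:367--387, 1996.

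\bibitem{Mi} C.~Miller. Exponentiation is hard to avoid. \emph{Proc. Amer. Math. Soc.}, 122:257--259, 1994.

\bibitem{MS} C.~Miller and P.~Speissegger. Expansions of the real line by open sets: o-minimality and open cores. \emph{Fund. Math.}, 162:193--208, 1999.

\bibitem{Mo} T.~Mochizuki. Wild harmonic bundles and wild pure twistor D-modules. \emph{Ast\'erisque}, 340, 2011.

\bibitem{M1} G.~Morando. Preconstructibility of tempered solutions of holonomic $\D$-modules. arXiv:1007.4158.

\bibitem{M2} G.~Morando. Constructibility of tempered solutions of holonomic $\D$-modules. arXiv:1311.6621.

\bibitem{Sa} C.~Sabbah. \'Equations diff\'erentielles \`a points singuliers irr\'eguliers et ph\'enom\`ene de Stokes en dimension 2. \emph{Ast\'erisque}, 263, 2000.

\bibitem{Sc} J.~Sch\"urmann. \emph{Topology of singular spaces and constructible sheaves}. Birkh\"auser, 2003.

\bibitem{SV} L.~Shartser and G.~Valette. De Rham theorem for $L^\infty$ forms and homology on singular spaces. arXiv:1002.4143.

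\bibitem{Sh} A.~Shaviv. Tempered distributions and Schwartz functions on definable manifolds. arXiv:1802.01094.

\bibitem{Sp} P.~Speissegger. The Pfaffian closure of an o-minimal structure. \emph{J. Reine Angew. Math.}, 508:189--211, 1999.

\bibitem{We} A.~Weil. Sur les th\'eor\`emes de de Rham. \emph{Comment. Math. Helv.}, 26:119--145, 1952.

\end{thebibliography}

\end{document}
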